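\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\SCon}{\mathcal S}
\newcommand{\Prim}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the local limit theorem for singularity visits]{A short proof of the local limit theorem for singularity visits on translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cantrell recently proved a uniform local limit theorem for the number of singularities met by a prime closed geodesic on a translation surface. We give a short proof that needs neither operator theory nor large deviation estimates. Cutting geodesics at their visits to one saddle connection reduces the count to a single scalar series. The argument also gives formulas for the mean and variance, and a local limit theorem for saddle connection paths.
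\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface, and let $\omega$ be a nonzero holomorphic one-form whose zero set $\mathcal X$ is nonempty. The translation surface $(X,\omega)$ carries a flat metric with a cone point, or singularity, of angle at least $4\pi$ at each point of $\mathcal X$. The straight segments that meet $\mathcal X$ exactly in their endpoints are the saddle connections. Their number grows quadratically with length \cite{Mas90}. A geodesic that reaches a singularity can continue in a whole arc of directions, so the number of geodesics made of several saddle connections grows exponentially. Colognese and Pollicott found its asymptotics \cite{ColP20,ColP21}.

Such a geodesic $p$ has a flat length $\ell(p)$ and a number $m(p)$ of constituent saddle connections. Cantrell and Pollicott compared the two statistically. Let $\Prim_x$ be the set of these geodesics that start at $x\in\mathcal X$, and let $\nu_T$ be the uniform probability measure on $\{p\in\Prim_x:\ell(p)<T\}$.

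\begin{theorem}[{\cite[Theorem 1.2]{CP25}}]\label{thm:clt}
There are constants $\Lambda,\sigma^2>0$, independent of $x$, such that the law of $(m(p)-\Lambda T)/\sqrt T$ under $\nu_T$ converges as $T\to\infty$ to the normal law with density
\[
\varphi(u)=\frac{1}{\sqrt{2\pi\sigma^2}}\,e^{-u^2/(2\sigma^2)}.
\]
\end{theorem}

\subsection*{Main result}
Write $\Prim$ for the set of oriented prime closed geodesics made of saddle connections, $\Prim(T)$ for those with $\ell(\gamma)<T$, and $\mu_T$ for the uniform probability measure on $\Prim(T)$. We give a new proof of the main theorem of \cite{Can26}.

\begin{theorem}[Cantrell]\label{thm:main}
On any translation surface with a singularity, and with the constants $\Lambda,\sigma^2>0$ of Theorem \ref{thm:clt},
\[
\lim_{T\to\infty}\ \sup_{n\in\N}\left|\sqrt T\,\mu_T\{\gamma\in\Prim:m(\gamma)=n\}-\varphi\Big(\frac{n-\Lambda T}{\sqrt T}\Big)\right|=0.
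\]
\end{theorem}

The proof applies equally to paths.

\begin{theorem}\label{thm:paths}
For every $x\in\mathcal X$, Theorem \ref{thm:main} also holds with $\Prim_x$ and $\nu_T$ in place of $\Prim$ and $\mu_T$.
\end{theorem}

We do not assume Theorem \ref{thm:clt} or the asymptotic $\#\Prim(T)\sim e^{hT}/(hT)$ of \cite{ColP21}. Both come out of the argument.

\subsection*{Outline of the proof}
The proof in \cite{Can26} builds a family of trace-class operators and applies a Perron--Frobenius theorem for Banach lattices and analytic perturbation theory. It then proves a local limit theorem uniformly in a tilting parameter, followed by two tail bounds. It takes from \cite{CP25} the positivity of the variance and the fact that the lengths span an infinite-dimensional rational vector space.

Here the operators are replaced by one function $F$, the generating series of the first-return loops at a saddle connection. Section \ref{sec:prelim} shows that these loops satisfy no arithmetic constraint. Section \ref{sec:loops} shows that they form a probability space with exponential tails, and that closed geodesics are counted by a series with denominator $1-F$. Section \ref{sec:llt} turns any such series into a local limit theorem. The estimate there is uniform in $n$ from the start, so no tail bounds are needed. Appendix \ref{sec:ident} applies it to paths, which identifies the constants. Beyond the four geometric facts in Proposition \ref{prop:geo}, we use only textbook analysis, chiefly the implicit function theorem and L\'evy's continuity theorem.

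Several ideas are borrowed. The coding is that of \cite{ColP20,ColP21}, where the problem is reduced to a finite matrix by an idea of Hofbauer and Keller \cite{HK84}. First-return series are a classical tool for nonnegative matrices \cite{VJ67}. Lemma \ref{lem:gap} is a form of strong positive recurrence, close to the criterion proved in \cite{Swa17}. Lemma \ref{lem:arith} combines the triangulation argument used for aperiodicity in \cite{Can26} with a cylinder, which is used for non-arithmeticity in \cite{ColP20}. Lemma \ref{lem:closed} is the usual logarithmic derivative of a zeta function \cite{PP90}. Proposition \ref{prop:count} is a two-dimensional renewal theorem in the spirit of \cite{Sta71,BM18}. We prove it by the Wiener--Ikehara method, and remove the smoothing with Breiman's device \cite[Theorem 10.7]{Bre68}.

\subsection*{AI disclosure}
This note was written by an AI system.

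\section{Preliminaries: geometry and coding}\label{sec:prelim}

Let $\SCon$ be the set of oriented saddle connections. Each $s\in\SCon$ runs from a singularity $s^-$ to a singularity $s^+$, and has a reverse $\bar s$. The directions leaving a singularity form a circle whose length is the cone angle. The angle between two directions is their distance in this circle.

\begin{definition}
Write $s_1\rightsquigarrow s_2$ if $s_1^+=s_2^-$ and $\bar s_1,s_2$ leave this point at an angle of at least $\pi$. A \emph{path} is a word $p=s_1\cdots s_n$ with $s_j\rightsquigarrow s_{j+1}$ for $j<n$. We put $m(p)=n$ and $\ell(p)=\sum_j\ell(s_j)$. The path is \emph{closed} if also $s_n\rightsquigarrow s_1$. A \emph{closed geodesic} is a closed path up to cyclic permutation, and it is \emph{prime} if it is not a proper power. We allow the empty path, but it is not closed and does not belong to $\Prim_x$.
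\end{definition}

We use the following known facts.

\begin{proposition}\label{prop:geo}
Let $(X,\omega)$ be as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sum_{s\in\SCon}e^{-r\ell(s)}<\infty$ for every $r>0$.
\item For all $s,s'\in\SCon$, some path begins with $s$ and ends with $s'$.
\item $X$ has a triangulation by Euclidean triangles with vertex set $\mathcal X$.
\item $X\setminus\mathcal X$ contains an open flat cylinder with a singularity on each of its two boundary circles.
\end{enumerate}
\end{proposition}

Part (i) follows from Masur's quadratic bound \cite{Mas90}. Part (ii) is due to Dankwart; see \cite[Proposition 2.3]{Dan11} and \cite[Section 6]{ColP20}. For (iii) see \cite[Lemma 1.11]{Wri15}, and for (iv) see \cite{Mas86}.

By (i), $\ell_*=\min_s\ell(s)$ is positive, and every path satisfies $m(p)\le\ell(p)/\ell_*$. Fix a singularity on each boundary circle of the cylinder in (iv). The segments that join them across the cylinder are saddle connections of lengths
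\begin{equation}\label{eq:cyl}
\ell_j=\sqrt{b^2+(d+jc)^2},\qquad j\in\Z,
\end{equation}
where $b$ is the height, $c$ is the circumference and $d\in\R$. In particular $\SCon$ is infinite.

A \emph{loop at} $s_0\in\SCon$ is a closed path that begins with $s_0$ and contains it only once. Every concatenation of loops at $s_0$ is a closed path beginning with $s_0$, and every such closed path arises in exactly one way. By (ii), every saddle connection lies on a loop at $s_0$. So there are infinitely many loops.

\begin{lemma}\label{lem:arith}
Let $s_0\in\SCon$ and $\theta,\tau\in\R$. If $\theta m(w)-\tau\ell(w)\in2\pi\Z$ for every loop $w$ at $s_0$, then $\tau=0$ and $\theta\in2\pi\Z$.
\end{lemma}

\begin{proof}
Put $\chi(p)=e^{i\theta m(p)-i\tau\ell(p)}$, so that $\chi=1$ on closed paths beginning with $s_0$. For $s\in\SCon$, choose a path $ps$ beginning with $s_0$ and set $\zeta(s)=\chi(p)$. This does not depend on $p$: if $sqs_0$ is a fixed path, then $psq$ is closed and $\chi(p)=\chi(sq)^{-1}$. Hence
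\begin{equation}\label{eq:cobound}
\zeta(s')=\zeta(s)\chi(s)\qquad\text{whenever }s\rightsquigarrow s'.
\end{equation}

The edges of a triangulation cut the circle of directions at a singularity $x$ into closed arcs shorter than $\pi$. Let $I$ be one of them. Since the circle has length at least $4\pi$, the directions at distance at least $\pi$ from $I$ form an arc longer than $\pi$. This arc contains the direction of some edge $\bar s$. Then $s\rightsquigarrow s'$ for all $s'$ leaving $x$ through $I$, so $\zeta$ is constant on these $s'$ by \eqref{eq:cobound}. Neighbouring arcs share an edge, so $\zeta$ takes a single value $\zeta_x$ on all saddle connections leaving $x$.

Every $s$ has a successor, so \eqref{eq:cobound} now gives $\chi(s)=\zeta_{s^+}/\zeta_{s^-}$. Therefore $\chi(s)^2=\chi(s)\chi(\bar s)=1$, that is, $\theta-\tau\ell(s)\in\pi\Z$ for all $s$. For the lengths \eqref{eq:cyl} this implies
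\[
\tau(\ell_{j+1}-2\ell_j+\ell_{j-1})\in\pi\Z.
\]
These second differences are positive, by strict convexity, and tend to $0$ as $j\to\infty$. Hence $\tau=0$. Thus $\chi(s)=e^{i\theta}$ for all $s$, and $e^{2i\theta}=1$. Multiplying $\zeta_{s^+}/\zeta_{s^-}$ around a triangle gives $e^{3i\theta}=1$ as well, so $e^{i\theta}=1$.
\end{proof}

\section{A first-return series and its analytic data}\label{sec:loops}

For $J\subset\SCon$, let $Z_J(r)$ be the sum of $e^{-r\ell(p)}$ over all paths that avoid $J$, including the empty path. Set
\[
h(J)=\inf\{r>0:Z_J(r)<\infty\},\qquad h=h(\emptyset).
\]

\begin{lemma}\label{lem:gap}
We have $0<h<\infty$. There is $s_0\in\SCon$ such that $h(\{s_0\})<h$ and $\sum_we^{-h\ell(w)}=1$, where $w$ runs over the loops at $s_0$.
\end{lemma}

\begin{proof}
Comparison with a geometric series shows that
\begin{equation}\label{eq:geom}
Z_J(r)<\infty\qquad\text{if }\ \sum_{s\notin J}e^{-r\ell(s)}<1.
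\end{equation}
With Proposition \ref{prop:geo}(i), this gives $h<\infty$. For any $s_0$, let $L(r)=\sum_we^{-r\ell(w)}$, summed over the loops at $s_0$. Concatenating loops gives $\sum_kL(r)^k\le Z_\emptyset(r)$, so $L(r)<1$ for $r>h$. By monotone convergence $L(h)\le1$. Since $L(0)=\infty$, it follows that $h>0$.

By \eqref{eq:geom} with $r=h/2$, some finite set $J$ has $h(J)<h$. Take such a set of least size. It is nonempty, so pick $s_0\in J$ and put $J'=J\setminus\{s_0\}$. Let $L_1(r)$ be the part of $L(r)$ coming from loops that avoid $J'$. Deleting the initial $s_0$ shows that $L_1\le Z_J$, so $L_1$ is finite and continuous for $r>h(J)$. Cutting a path that avoids $J'$ at its visits to $s_0$ gives
\[
Z_{J'}(r)\le Z_J(r)+Z_J(r)^2\sum_{k\ge0}L_1(r)^k.
\]
If $L_1(h)<1$, the right side is finite for some $r<h$, contrary to the minimality of $J$. Hence $1\le L_1(h)\le L(h)\le1$. So $L(h)=1$, and every loop avoids $J'$. As every saddle connection lies on a loop, $J'$ is empty.
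\end{proof}

Fix this $s_0$, and let $W$ be its set of loops. Fix $r_0$ with $\max\{h(\{s_0\}),h/2\}<r_0<h$, and put
\[
\Omega=\{(z,\theta)\in\C^2:\Re z-|\Im\theta|/\ell_*>r_0\},\qquad [p]=e^{-z\ell(p)+i\theta m(p)}.
\]
On $\Omega$ we have $|[p]|\le e^{-r_0\ell(p)}$. So any sum of $[p]$ or $\ell(p)[p]$ over paths that avoid $s_0$, or over loops, converges uniformly on $\Omega$ and is holomorphic there.

\begin{definition}\label{def:const}
Give $w\in W$ the probability $e^{-h\ell(w)}$, and write $\E$ for expectation. Set
\[
F(z,\theta)=\sum_{w\in W}[w],\qquad \Lambda=\frac{\E m}{\E\ell},\qquad \sigma^2=\frac{\E\big((m-\Lambda\ell)^2\big)}{\E\ell}.
\]
\end{definition}

These moments are finite because $r_0<h$. Clearly $\Lambda>0$. Lemma \ref{lem:arith} with $(\theta,\tau)=(1,\Lambda)$ shows that $\sigma^2>0$. From now on $\Lambda$, $\sigma^2$ and $\varphi$ refer to these values. Appendix \ref{sec:ident} shows that they agree with those of Theorem \ref{thm:clt}.

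\begin{lemma}\label{lem:zeros}
In the region $\Re z\ge h$, $\theta\in[-\pi,\pi]$, the function $1-F$ vanishes only at $(h,0)$. Near that point
\[
1-F(z,\theta)=(z-H(\theta))\,U(z,\theta),
\]
where $H$ and $U$ are holomorphic, $U(h,0)=\E\ell$, and
\begin{equation}\label{eq:H}
H(\theta)=h+i\Lambda\theta-\tfrac12\sigma^2\theta^2+O(|\theta|^3).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be real. If $\Re z>h$, then $|F|<1$. On the line $\Re z=h$, the value $F(h+i\tau,\theta)=\E e^{i\theta m-i\tau\ell}$ is an average of unit complex numbers. It equals $1$ only if they all do, and then Lemma \ref{lem:arith} applies.

Since $\partial_zF(h,0)=-\E\ell\ne0$, the implicit function theorem gives $H$ with $H(0)=h$ and $F(H(\theta),\theta)=1$. Expanding $1-F$ in powers of $z-H(\theta)$ gives $U$. Differentiating $F(H(\theta),\theta)=1$ once and twice at $0$ gives
\[
\E\big(im-H'(0)\ell\big)=0,\qquad \E\big((im-H'(0)\ell)^2-H''(0)\ell\big)=0.
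\]
Thus $H'(0)=i\Lambda$ and $H''(0)=-\sigma^2$.
\end{proof}

\begin{lemma}\label{lem:closed}
There is a holomorphic function $Q$ on $\Omega$ with $Q(h,0)=\E\ell$ such that, for $\Re z>h$ and real $\theta$,
\[
\sum_{\gamma\in\Prim}\ell(\gamma)[\gamma]=\frac{Q}{1-F},
\]
and the series converges absolutely.
\end{lemma}

\begin{proof}
Distinct closed geodesics are represented by distinct paths, so $\sum_\gamma\ell(\gamma)e^{-r\ell(\gamma)}<\infty$ for $r>h$. Each closed path beginning with $s_0$ is, in exactly one way, a power of a representative of some $\gamma\in\Prim$. The representatives of $\gamma$ that begin with $s_0$ correspond to its visits to $s_0$, and the lengths of their first loops add up to $\ell(\gamma)$. Hence
\[
\frac{-\partial_zF}{1-F}=\sum_{k\ge1}\ \sum_{w_1,\dots,w_k\in W}\ell(w_1)[w_1\cdots w_k]=\sum_{\gamma\ni s_0}\ \sum_{j\ge1}\ell(\gamma)[\gamma]^j.
\]
The terms with $j\ge2$ sum to a holomorphic function on $\Omega$, because $2r_0>h$. So do the terms $\ell(\gamma)[\gamma]$ with $\gamma$ avoiding $s_0$. The series in the statement therefore equals $-\partial_zF/(1-F)+Q_0$ with $Q_0$ holomorphic on $\Omega$. Take $Q=-\partial_zF+(1-F)Q_0$.
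\end{proof}

\section{Deducing the local limit theorem}\label{sec:llt}

Write $u=u(n,T)=(n-\Lambda T)/\sqrt T$.

\begin{proposition}\label{prop:count}
Let $\mathcal A$ be $\Prim$ or $\Prim_x$, with weights $a(p)>0$. Suppose that for $\Re z>h$ and real $\theta$ the series $\sum_{p\in\mathcal A}a(p)[p]$ converges absolutely to $Q/(1-F)$, where $Q$ is holomorphic on $\Omega$ and $\kappa=Q(h,0)/\E\ell>0$. Then, as $T\to\infty$ and uniformly in $n\in\N$,
\begin{equation}\label{eq:count}
e^{-hT}\sum_{\ell(p)<T}a(p)=\frac\kappa h+o(1),\qquad
\sqrt T\,e^{-hT}\sum_{\substack{\ell(p)<T\\ m(p)=n}}a(p)=\frac\kappa h\,\varphi(u)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
The two left sides are the integrals of $e^{-hy}\mathbf 1_{y>0}$ against the positive measures
\[
\rho_T=\sum_pa(p)e^{-h\ell(p)}\delta_{T-\ell(p)},\qquad
\rho_{T,n}=\sqrt T\sum_{m(p)=n}a(p)e^{-h\ell(p)}\delta_{T-\ell(p)}.
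\]
We first test these measures against smoother functions. Let
\[
K(y)=\int_{-1}^1(1-|\tau|)^2e^{i\tau y}\,d\tau=\frac{4(y-\sin y)}{y^3}.
\]
This function is positive and comparable to $(1+y^2)^{-1}$. Fix $\xi\in\R$ and put $f(y)=e^{i\xi y}K(y)$. Then $f(y)=\int\psi(\tau)e^{i\tau y}\,d\tau$, where $\psi$ is Lipschitz with compact support. Implied constants may depend on $\xi$.

\smallskip
\textit{Removing the pole.}
Choose a small $\eta\in(0,\pi)$. By \eqref{eq:H} we may assume that
\begin{equation}\label{eq:ReH}
\Re H(\theta)\le h-\sigma^2\theta^2/4\qquad\text{for }\theta\in[-\eta,\eta].
\end{equation}
On this interval put $c(\theta)=(Q/U)(H(\theta),\theta)$, so that $c(0)=\kappa$. For other $\theta\in[-\pi,\pi]$, terms containing $c(\theta)$ are read as zero. Define $R$ by
\begin{equation}\label{eq:pole}
\frac{Q}{1-F}=\frac{c(\theta)}{z-H(\theta)}+R(z,\theta).
\end{equation}
By Lemma \ref{lem:zeros}, $R$ is holomorphic near $(h,0)$. Neither denominator vanishes at any other point of $\{\Re z\ge h\}\times[-\pi,\pi]$. So $R$ and $\partial_zR$ are bounded on bounded subsets of this region.

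\smallskip
\textit{Smoothing.}
Let $0<\epsilon<1$ and $z=h+\epsilon+i\tau$, and integrate \eqref{eq:pole} against $\psi(\tau)e^{i\tau T}d\tau$. Since $(z-H(\theta))^{-1}=\int_0^\infty e^{(H(\theta)-z)t}dt$, Fubini's theorem gives
\begin{multline*}
\sum_pa(p)e^{i\theta m(p)-(h+\epsilon)\ell(p)}f(T-\ell(p))\\
=c(\theta)\int_0^\infty e^{(H(\theta)-h-\epsilon)t}f(T-t)\,dt+\int\psi(\tau)R(h+\epsilon+i\tau,\theta)e^{i\tau T}\,d\tau.
\end{multline*}
One integration by parts shows that the last integral is $O(1/T)$. By \eqref{eq:ReH} and the decay of $K$, so is the part of the first integral with $t\le T/2$. Both bounds are uniform in $\epsilon$ and $\theta$.

Now let $\epsilon\to0$. For $\theta=\xi=0$, monotone convergence shows that $\int K\,d\rho_T<\infty$. Dominated convergence then applies for all $\theta$ and $\xi$. With $y=T-t$ we obtain, uniformly in $\theta\in[-\pi,\pi]$,
\begin{multline}\label{eq:smooth}
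\sum_pa(p)e^{i\theta m(p)-h\ell(p)}f(T-\ell(p))\\
=c(\theta)\int_{-\infty}^{T/2}e^{(H(\theta)-h)(T-y)}f(y)\,dy+O(1/T).
\end{multline}

\smallskip
\textit{The Gaussian.}
Multiply \eqref{eq:smooth} by $\sqrt T e^{-in\theta}/(2\pi)$, integrate over $[-\pi,\pi]$, and substitute $\theta=v/\sqrt T$. Since $n\theta=uv+\Lambda T\theta$, this gives
\[
\int f\,d\rho_{T,n}=\frac1{2\pi}\iint e^{-iuv}g_T(v,y)\,dv\,dy+O(T^{-1/2}),
\]
where
\[
g_T(v,y)=c(\theta)\,e^{(H(\theta)-h)(T-y)-i\Lambda T\theta}f(y)\,\mathbf 1_{|\theta|\le\eta}\,\mathbf 1_{y<T/2}.
\]
By \eqref{eq:H}, $g_T\to\kappa e^{-\sigma^2v^2/2}f(y)$ pointwise. By \eqref{eq:ReH}, $|g_T|\le Ce^{-\sigma^2v^2/8}K(y)$. Hence the convergence holds in $L^1(\R^2)$. The integer $n$ enters only through the factor $e^{-iuv}$, which has modulus one, and $\frac1{2\pi}\int e^{-iuv-\sigma^2v^2/2}dv=\varphi(u)$. Together with the case $\theta=0$ of \eqref{eq:smooth}, this proves that
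\begin{equation}\label{eq:tested}
\int f\,d\rho_T=\kappa\int f\,dy+o(1),\qquad \int f\,d\rho_{T,n}=\kappa\varphi(u)\int f\,dy+o(1),
\end{equation}
uniformly in $n$.

\smallskip
\textit{Removing the smoothing.}
Take any sequences $T_j\to\infty$ and $n_j\in\N$. After passing to a subsequence, $\kappa\varphi(u(n_j,T_j))$ has a limit $\beta\ge0$. As $\xi$ was arbitrary, \eqref{eq:tested} says that the Fourier transforms of the finite positive measures $K\,d\rho_{T_j,n_j}$ converge pointwise to that of $\beta K\,dy$. By L\'evy's continuity theorem these measures converge weakly. The function $e^{-hy}\mathbf 1_{y>0}/K(y)$ is bounded, and continuous except at $0$. Hence
\[
\int_{y>0}e^{-hy}\,d\rho_{T_j,n_j}\longrightarrow\beta\int_0^\infty e^{-hy}\,dy=\frac\beta h.
\]
Since the sequences were arbitrary, the second formula in \eqref{eq:count} holds uniformly in $n$. The same argument for $\rho_{T_j}$, with $\beta=\kappa$, gives the first.
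\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:closed}, formulas \eqref{eq:count} hold for $\Prim$ with $a(\gamma)=\ell(\gamma)$ and $\kappa=1$. In particular $\sum_{\gamma\in\Prim(T)}\ell(\gamma)=O(e^{hT})$, and so $\#\Prim(T)=O(e^{hT})$. Splitting at the length $T'=T-T^{1/4}$ gives
\[
0\le\sum_{\gamma\in\Prim(T)}(T-\ell(\gamma))\le T\,\#\Prim(T')+\frac{T^{1/4}}{T'}\sum_{\gamma\in\Prim(T)}\ell(\gamma)=O(T^{-3/4}e^{hT}).
\]
Replacing each weight $\ell(\gamma)$ by $T$ therefore changes the left sides of \eqref{eq:count} by $O(T^{-1/4})$, uniformly in $n$. Thus
\begin{gather*}
Te^{-hT}\,\#\Prim(T)=\frac1h+o(1),\\
T^{3/2}e^{-hT}\,\#\{\gamma\in\Prim(T):m(\gamma)=n\}=\frac{\varphi(u)}h+o(1).
\end{gather*}
Since $\varphi$ is bounded, dividing the second formula by the first gives the required uniform limit. The constants are identified below.
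\end{proof}

\appendix

\section{Identification of the constants}\label{sec:ident}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
A path in $\Prim_x$ that contains $s_0$ factors uniquely as $p\,w_1\cdots w_k\,s_0q$. Here $k\ge0$ and $w_j\in W$, the paths $p$ and $q$ avoid $s_0$, $ps_0\in\Prim_x$, and $s_0q$ is a path. Conversely, every such choice gives a path in $\Prim_x$.

Let $Q_1$ be the sum of $[p]$ over these $p$, and $Q_2$ the sum of $[s_0q]$ over these $q$. Let $Q_3$ be the sum of $[p]$ over the paths in $\Prim_x$ that avoid $s_0$. All three are holomorphic on $\Omega$, and for $\Re z>h$ and real $\theta$,
\[
\sum_{p\in\Prim_x}[p]=\frac{Q_1Q_2+(1-F)Q_3}{1-F}.
\]
The sum $Q_1$ is nonempty by Proposition \ref{prop:geo}(ii), and $Q_2$ contains the term $[s_0]$. So the numerator is positive at $(h,0)$. Apply Proposition \ref{prop:count} with $a=1$, and divide the second formula in \eqref{eq:count} by the first.
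\end{proof}

Finally, sum the estimate of Theorem \ref{thm:paths} over the $O(\sqrt T)$ integers $n$ for which $u$ lies in a fixed interval $[u_1,u_2]$. The result is a Riemann sum for $\int_{u_1}^{u_2}\varphi$, up to $o(1)$. This proves Theorem \ref{thm:clt} with the constants of Definition \ref{def:const}. The conclusion of that theorem determines $\Lambda$ and $\sigma^2$ uniquely, so our constants are those of \cite{CP25}.

\end{document}
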